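\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the Minimax Rates for Conditional\\ Distribution Estimation under Wasserstein Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax rates found by Park, Moon, and Kim for estimating a H\"older continuous conditional distribution under integrated $W_1^\kappa$ loss, when nothing is assumed about the law of the covariate. The proof covers all dimensions, all finite moments $\kappa\ge1$, and both unrestricted and Besov response classes. The upper bound follows from counting the sample points together with the query point, with no sample splitting. Both terms of the lower bound come from one family of finitely supported covariate laws. The logarithmic factor for planar responses is obtained from a stopped wavelet series, in place of Lipschitz truncation and square function estimates. The rates for higher Wasserstein orders follow after a change of norm.
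\end{abstract}

\section{Introduction}

A probabilistic forecast or a conditional generator is judged by the whole law that it assigns to a response. Wasserstein distances score that law in a way that respects the geometry of the response space, and it is natural to ask how small the score can be made from $n$ observations.

Park, Moon, and Kim \cite{PMK} answered this question for covariates in $[0,1]^{d_x}$ and responses in $[0,1]^{d_y}$. Suppose that the conditional law is H\"older continuous in the covariate, and let the covariate have any distribution. Their main theorem says that the minimax integrated $W_1^\kappa$ risk has order $A_n(\tau)^\kappa\vee n^{-1}$. Here $A_n(\tau)$ is the rate for uniform covariates and $\tau$ is the smoothness of the response densities. Two points are delicate: summing local errors without a logarithmic loss at the value of $\kappa$ where the two terms meet, and proving that a logarithm is necessary when $d_y=2$.

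We reprove the theorem in full. For the upper bound, we pool the responses in the smallest dyadic cell around the query that holds enough observations. Once the query is added to the sample, the cells at which this search stops depend symmetrically on $n+1$ points. They are disjoint, so their volumes sum to at most one. This single inequality gives the rate for every $\kappa$.

For the lower bound, we place the covariate on a finite grid. The H\"older condition then reduces to a bound on the diameter of a family of response laws. The coarsest grid gives $n^{-1}$ and a finer one gives $A_n(\tau)^\kappa$.

The response laws are obtained by adding wavelets with random signs to the uniform density. To separate them in $W_1$, we build a test function from the same wavelets and signs, omitting a term wherever the gradient is already large. Chebyshev's inequality shows that few terms are omitted, and orthonormality evaluates the resulting integral exactly.

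\subsection{Related work}

Conditional distribution estimation in Wasserstein distance was studied by Dombry, Modeste, and Pic \cite{DMP} and by B\'en\'ezet, Cheng, and Jaimungal \cite{BCJ}. Kohler and Krzy\.zak \cite{KK} found an $n^{-1}$ barrier caused by irregular designs in interpolation. The theorem considered here is due to \cite{PMK}, and we know of no other proof. From that paper we keep the dyadic occupancy rule and its thresholds, the use of the volumes of the terminal cells, the bounded differences argument for higher moments, and the plan of applying Assouad's method \cite{Assouad} to many resolutions at once with a nearest vertex decoder. None of its results is used.

Our counting lemma adapts the classical bound on nearest neighbor distances by symmetry and disjoint balls; see Biau and Devroye \cite[Chapter~2]{BD}. The change is that the number of points allowed in a cell depends on its size.

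For a single distribution, Niles-Weed and Berthet \cite{NWB} obtained the polynomial rates by wavelet methods, up to a logarithmic factor in dimension two. Sharp planar upper bounds through negative Sobolev norms appear in \cite{BL,Divol}, and our local estimator applies that idea to a minimum distance rule over a net, as in Yatracos \cite{Yatracos}. The sharp planar lower bound in \cite{PMK} rests on Lipschitz truncation of Sobolev functions, which was used for random matching in \cite{AST,BL}. Lee, Kim, and Park \cite{LKP} give a related multiscale lower bound for Wasserstein testing. We use instead the older device of stopping a multiscale sum when its gradient becomes large. It is due to Ajtai, Koml\'os, and Tusn\'ady \cite{AKT}; see also Talagrand \cite[Chapter~4]{Talagrand} and the martingale formulation of Huesmann, Mattesini, and Otto \cite{HMO}. We prove the version that we need, which is particularly short inside Assouad's method.

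Section~\ref{sec:main} gives the model and the theorems. Section~\ref{sec:cond} deduces the conditional rates from two statements about a single distribution, and Section~\ref{sec:uncond} proves those statements. Appendix~\ref{app:prelim} lists the textbook facts used, and Appendix~\ref{app:wp} treats $W_p$ for $p>1$.

\section{Main results}\label{sec:main}

\subsection{Statistical model and losses}

Write $d=d_y$, $\X=[0,1]^{d_x}$, and $\Y=[0,1]^d$, with $d_x,d\ge1$. We observe i.i.d.\ pairs $(X_i,Y_i)$, $1\le i\le n$, with law $P$ on $\X\times\Y$. The covariate has law $P_X$ with support $S_X$, and $Q_x$ is the law of the response given the covariate value $x$. An estimator is a probability kernel $\widehat Q_x$ that is jointly measurable in the sample and $x$. For a class $\Pcal$ of joint laws and $1\le p,\kappa<\infty$, the minimax risk is
\[
 \mathcal R^\star_{n,p,\kappa}(\Pcal)
 =\inf_{\widehat Q}\sup_{P\in\Pcal}\E\int_\X W_p^\kappa(\widehat Q_x,Q_x)\,P_X(dx),
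\]
where $W_p$ is the Wasserstein distance for the Euclidean metric. We use the Kantorovich--Rubinstein formula $W_1(\nu,\nu')=\sup\{\int f\,d(\nu-\nu'):\Lip(f)\le1\}$.

Constants, including those implied by $\lesssim$ and $\asymp$, depend only on the dimensions, the class parameters, $\kappa$, and the wavelet basis. The uniform law on $\Y$ is denoted by $\rho$.

\subsection{Regularity classes}

Fix $0<\beta\le1$, $L_X>0$, and $\tau\ge0$. If $\tau>0$, also fix $1\le r,v\le\infty$ and $L_Y>\|1\|_{B^\tau_{r,v}(\Y)}$. Each of the next two assumptions specifies an order $p$ and a class $\Qcal$ of response laws.

\begin{assumption}[$W_1$ models]\label{ass:w1}
Here $p=1$. If $\tau=0$, then $\Qcal$ consists of all Borel probability laws on $\Y$. If $\tau>0$, it consists of the laws with a density $q$ such that $\|q\|_{B^\tau_{r,v}(\Y)}\le L_Y$.
\end{assumption}

\begin{assumption}[$W_p$ models]\label{ass:wp}
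Here $1<p<\infty$, and $\Qcal$ consists of the laws in Assumption~\ref{ass:w1} with a density satisfying $\underline q\le q\le\overline q$ almost everywhere, for fixed $0<\underline q<1<\overline q<\infty$. If $\tau>0$ and $d>2$, we require $r\ge p$.
\end{assumption}

In both cases $\Qcal$ is convex and contains $\rho$. The class $\Pcal$ consists of the joint laws, with arbitrary $P_X$, that have a Borel version of $x\mapsto Q_x$ such that
\begin{equation}\label{eq:holder}
 Q_x\in\Qcal,\qquad W_p(Q_x,Q_{x'})\le L_X|x-x'|^\beta,\qquad x,x'\in S_X.
\end{equation}
Assumption~\ref{ass:w1} gives the classes $\Pcal^{\mathrm{free}}_\beta$ and $\Pcal^B_{\beta,\tau,r,v}$ of \cite{PMK}. That paper also asks that conditional densities be jointly Borel. Our upper bounds do not use this, and the laws in our lower bounds satisfy it.

\subsection{Conditional distribution estimation}

Put $\eta=\1\{d=2\}$ and
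\[
 \alpha=\Bigl\{2+\frac{(d-2)_+}{\tau+1}\Bigr\}^{-1},
 \qquad
 \gamma=\Bigl\{\frac1\alpha+\frac{d_x}\beta\Bigr\}^{-1}.
\]
Thus $\alpha=1/2$ for $d\le2$ and $\alpha=(\tau+1)/(2\tau+d)$ for $d\ge2$. The unconditional and conditional rates are
\[
 a(m)=\Bigl\{\frac{\log^\eta(em)}m\Bigr\}^{\alpha},
 \qquad
 A_n(\tau)=\Bigl\{\frac{\log^\eta(en)}n\Bigr\}^{\gamma}.
\]

\begin{theorem}[Conditional $W_1$ rates, \cite{PMK}]\label{thm:main}
Under Assumption~\ref{ass:w1}, for each fixed $1\le\kappa<\infty$ and all $n\ge1$,
\[
 \mathcal R^\star_{n,1,\kappa}(\Pcal)\asymp A_n(\tau)^\kappa\vee n^{-1}.
\]
\end{theorem}

The same proof, with one norm replaced by another, gives the companion result.

\begin{theorem}[Conditional $W_p$ rates, \cite{PMK}]\label{thm:wp}
Under Assumption~\ref{ass:wp}, for each fixed $1\le\kappa<\infty$ and all $n\ge1$,
\[
 \mathcal R^\star_{n,p,\kappa}(\Pcal)\asymp A_n(\tau)^\kappa\vee n^{-1}.
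\]
\end{theorem}

Sections~\ref{sec:cond} and~\ref{sec:uncond} work under Assumption~\ref{ass:w1}.

\section{Conditional localization with arbitrary covariate laws}\label{sec:cond}

We need an estimator and a hard family for a single distribution. Both are constructed in Section~\ref{sec:uncond}. The estimator must tolerate observations with different laws, because we shall condition on the covariates.

\begin{proposition}[Local estimator]\label{prop:local}
For each $m\ge1$ there is a Borel map $\widehat\nu_m$ from $\Y^m$ to a finite set of probability laws on $\Y$ with the following property. If $Y_1,\dots,Y_m$ are independent with laws $\nu_1,\dots,\nu_m\in\Qcal$ and $\bar\nu=m^{-1}\sum_i\nu_i$, then
\[
 \E\, W_1^\kappa\bigl(\widehat\nu_m(Y_1,\dots,Y_m),\bar\nu\bigr)\lesssim a(m)^\kappa.
\]
\end{proposition}

Let $H^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$ be the squared Hellinger distance.

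\begin{proposition}[Hypercube]\label{prop:cube}
There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$ and $m\ge1$, there are a finite set $U$ and laws $\mu_\theta\in\Qcal$, $\theta\in\{-1,1\}^U$, satisfying the following, with constants independent of $\delta$ and $m$.
\begin{enumerate}[label=(\roman*)]
\item $W_1(\mu_\theta,\rho)\lesssim\delta a(m)$ for every $\theta$.
\item $H^2(\mu_\theta,\mu_{\theta'})\le2\delta^2/m$ if $\theta$ and $\theta'$ differ in one coordinate.
\item If $\theta,\theta'$ are random vertices, $\theta$ is uniform, and $\Prob(\theta'_u\ne\theta_u)\ge1/4$ for all $u\in U$, then $\E\,W_1(\mu_\theta,\mu_{\theta'})\gtrsim\delta a(m)$.
\end{enumerate}
\end{proposition}

\subsection{A formula for the rate}

For $j\ge0$, define
\[
 T_j=\bigl\lceil2^{j\beta/\alpha}(1+j)^\eta\bigr\rceil,
 \qquad N_j=2^{jd_x}T_j.
\]
Then $T_0=N_0=1$ and
\begin{equation}\label{eq:thresholds}
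 a(T_j)\asymp2^{-j\beta},\qquad N_j\asymp2^{j\beta/\gamma}(1+j)^\eta.
\end{equation}
So $T_j$ observations give accuracy $2^{-j\beta}$ in one cell of side $2^{-j}$, and $N_j$ observations are needed to supply every such cell. We shall bound the minimax risk above and below by constant multiples of
\begin{equation}\label{eq:Rn}
 R_n=\sup_{j\ge0}\,2^{-j\beta\kappa}\min\{1,N_j/n\}.
\end{equation}

\begin{lemma}\label{lem:rate}
$R_n\asymp A_n(\tau)^\kappa\vee n^{-1}$.
\end{lemma}

\begin{proof}
Let $j_*$ be the least $j$ with $N_j\ge n$. By \eqref{eq:thresholds}, $N_{j_*}\asymp n$ and $2^{-j_*\beta}\asymp A_n(\tau)$. The term $j=0$ in \eqref{eq:Rn} equals $n^{-1}$, the term $j=j_*$ has order $A_n(\tau)^\kappa$, and later terms are smaller. For $j\le j_*$, the $j$th term has order $n^{-1}2^{j\beta(1/\gamma-\kappa)}(1+j)^\eta$. This expression is nondecreasing in $j$ if $\kappa\le1/\gamma$, and is $O(n^{-1})$ otherwise.
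\end{proof}

\subsection{Upper bound by counting}

At each level $j\ge0$, partition $\X$ into dyadic cubes of side $2^{-j}$, assigning faces so that the partitions are nested. Let $C_j(x)$ be the cube of level $j$ containing $x$, and put
\[
 k(x)=\min\bigl\{j:\ C_j(x)\text{ contains fewer than $T_j$ of }X_1,\dots,X_n\bigr\}.
\]
Points are counted with multiplicity. Since $T_0=1$ and $T_j\to\infty$, we have $1\le k(x)<\infty$. The cube $C_{k(x)-1}(x)$ contains at least $m=T_{k(x)-1}$ covariates. Take the $m$ of them with the smallest indices, and define $\widehat Q_x$ by applying $\widehat\nu_m$ to their responses. This rule is jointly Borel in the sample and $x$.

\begin{lemma}[Counting]\label{lem:count}
If $X_0\sim P_X$ is independent of the sample, then $\E[1/N_{k(X_0)}]\le1/(n+1)$.
\end{lemma}

\begin{proof}
Call a dyadic cube of level $j$ \emph{sparse} if it contains at most $T_j$ of the $n+1$ points $X_0,\dots,X_n$. Let $L_i$ be the largest sparse cube containing $X_i$, and let $k_i$ be its level. Then $k_0=k(X_0)$. By maximality, any two of the $L_i$ are equal or disjoint. A sparse cube of level $j$ equals $L_i$ for at most $T_j$ indices $i$. Hence
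\[
 \sum_{i=0}^n\frac1{N_{k_i}}
 =\sum_{i=0}^n\frac{\operatorname{vol}(L_i)}{T_{k_i}}
 \le\sum_{L\in\{L_0,\dots,L_n\}}\operatorname{vol}(L)\le1.
\]
By exchangeability, the $n+1$ terms on the left have the same expectation.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Condition on $X_0,\dots,X_n$, which lie in $S_X$ almost surely, and write $k=k(X_0)$. The selected responses are independent with laws $Q_{X_i}\in\Qcal$. Let $\bar\nu$ be the average of these laws. The selected covariates lie within $\sqrt{d_x}\,2^{1-k}$ of $X_0$, so \eqref{eq:holder} and convexity of $W_1$ give $W_1(\bar\nu,Q_{X_0})\lesssim2^{-k\beta}$. Also $a(T_{k-1})\lesssim2^{-k\beta}$. By Proposition~\ref{prop:local} and then \eqref{eq:Rn},
\[
 \E\bigl[W_1^\kappa(\widehat Q_{X_0},Q_{X_0})\bigm|X_0,\dots,X_n\bigr]
 \lesssim2^{-k\beta\kappa}\le R_n\Bigl(1+\frac n{N_k}\Bigr).
\]
By Lemma~\ref{lem:count}, the right side has expectation at most $2R_n$. Apply Lemma~\ref{lem:rate}.
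\end{proof}

\subsection{Matching lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $j\ge0$ and take the hypercube of Proposition~\ref{prop:cube} with $m=T_j$. Let
\[
 G=\{2^{-j},2\cdot2^{-j},\dots,1\}^{d_x},
 \qquad \pi=\min\{2^{-jd_x},T_j/n\}.
\]
Let $P_X$ give mass $\pi$ to each point of $G$ and the remaining mass to the origin. Thus $P_X(G)=\min\{1,N_j/n\}$. Draw independent uniform vertices $\theta^x$ for $x\in G$. Set $Q_x=\mu_{\theta^x}$ on $G$ and $Q_x=\rho$ elsewhere.

Distinct points of $S_X$ are at least $2^{-j}$ apart. By (i) and \eqref{eq:thresholds}, any two of the conditional laws are within $C\delta2^{-j\beta}$ in $W_1$. Fix $\delta\le\min\{\delta_0,1/3\}$, independently of $j$ and $n$, so that $C\delta\le L_X$. Then \eqref{eq:holder} holds.

By (ii), changing one sign $\theta^x_u$ moves the law of one observation by at most $2\pi\delta^2/T_j\le2\delta^2/n$ in $H^2$. It therefore moves the law of the sample by at most $\sqrt2\,\delta\le1/2$ in total variation. Consequently every guess of $\theta^x_u$ from the sample is wrong with probability at least $1/4$, where probability now includes the random signs.

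Given any estimator $\widehat Q$ and $x\in G$, let $\widehat\theta^x$ be the first vertex, in a fixed ordering, that minimizes $W_1(\widehat Q_x,\mu_\theta)$. The triangle inequality and (iii) give
\[
 \E\,W_1(\widehat Q_x,Q_x)\ge\tfrac12\,\E\,W_1(\mu_{\widehat\theta^x},\mu_{\theta^x})\gtrsim2^{-j\beta}.
\]
Apply Jensen's inequality and sum over $x\in G$. The risk averaged over the signs, and hence the worst case risk, is at least $c\,2^{-j\beta\kappa}\min\{1,N_j/n\}$. Take the supremum over $j$ and apply Lemma~\ref{lem:rate}.
\end{proof}

\begin{remark}[Uniform covariates]
It is also shown in \cite{PMK} that $A_n(\tau)^\kappa$ is a lower bound for uniform $P_X$. To recover this, take $j=j_*$, attach an independent uniform vertex $\theta^C$ to each cube $C$ of level $j$, and set
\[
 Q_x=(1-t(x))\rho+t(x)\mu_{\theta^C},\qquad
 t(x)=\min\{1,2^{j+2}\operatorname{dist}(x,\partial C)\},\qquad x\in C.
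\]
Duality and (i) give $W_1(Q_x,Q_{x'})\lesssim\delta2^{-j\beta}\min\{1,2^j|x-x'|\}\le\delta|x-x'|^\beta$. By convexity of $H^2$, one sign change costs at most $2\delta^2/N_j\le2\delta^2/n$ per observation. The last paragraph of the proof then applies at every $x$ with $t(x)=1$, and these points have volume $2^{-d_x}$.
\end{remark}

\section{Unconditional estimation and the multiscale lower bound}\label{sec:uncond}

Let $(\psi_u)$ be the orthonormal wavelet basis on $\Y$ recalled in Appendix~\ref{app:prelim}, where properties (W1)--(W3) are stated. The level of an index $u$ is written $|u|$. Given $m\ge1$, put
\[
 J=1+\Bigl\lfloor\frac{\log_2m}{2\tau+d}\Bigr\rfloor,
 \qquad B_J=\sum_{j=0}^J2^{j(d-2)}.
\]
The sum $B_J$ has order $1$, $J$, or $2^{J(d-2)}$ according as $d=1$, $d=2$, or $d>2$. Hence
\begin{equation}\label{eq:J}
 2^{J(2\tau+d)}\asymp m,\qquad
 \sqrt{B_J/m}\asymp a(m),\qquad
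 2^{-J(\tau+1)}\lesssim a(m).
\end{equation}
For a probability law $\nu$ and an array $c=(c_u)_{|u|\le J}$, write
\[
 \Psi(\nu)=\Bigl(\int\psi_u\,d\nu\Bigr)_{|u|\le J},
 \qquad
 \|c\|_J^2=\sum_{|u|\le J}4^{-|u|}c_u^2.
\]

\subsection{A minimum distance estimator}

\begin{lemma}\label{lem:compare}
For $\nu,\nu'\in\Qcal$,
\[
 W_1(\nu,\nu')\lesssim\|\Psi(\nu)-\Psi(\nu')\|_J+2^{-J(\tau+1)}.
\]
The last term can be omitted if $\int\psi_u\,d\nu=\int\psi_u\,d\nu'$ whenever $|u|>J$.
\end{lemma}

\begin{proof}
Put $c_u=\int\psi_u\,d(\nu-\nu')$. Then
\[
 \sum_{|u|=j}|c_u|\lesssim2^{j(d/2-\tau)}.
\]
For $\tau=0$ this follows from $\sum_{|u|=j}|\psi_u|\lesssim2^{jd/2}$, and for $\tau>0$ from (W2) and H\"older's inequality.

Let $\Lip(f)\le1$ and $f(0)=0$, and write $f_u=\int f\psi_u$. By (W1) and (W3), the wavelet series of $f$ converges uniformly, so $\int f\,d(\nu-\nu')=\sum_uf_uc_u$. By Cauchy--Schwarz and the first bound in (W3), the levels up to $J$ contribute at most $C\|\Psi(\nu)-\Psi(\nu')\|_J$. By the second bound, the other levels contribute at most $C\sum_{j>J}2^{-j(1+d/2)}2^{j(d/2-\tau)}\lesssim2^{-J(\tau+1)}$.
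\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The set $\Psi(\Qcal)$ is bounded and finite dimensional. Choose a finite list of laws in $\Qcal$ whose images form an $a(m)$-net of $\Psi(\Qcal)$ in $\|\cdot\|_J$. Let $\widehat\Psi=m^{-1}\sum_i(\psi_u(Y_i))_{|u|\le J}$, and let $\widehat\nu_m$ be the first law in the list whose image is closest to $\widehat\Psi$.

Put $Z=\|\widehat\Psi-\Psi(\bar\nu)\|_J$. Since $\bar\nu\in\Qcal$, we have $\|\Psi(\widehat\nu_m)-\Psi(\bar\nu)\|_J\le2Z+a(m)$. Lemma~\ref{lem:compare} and \eqref{eq:J} give
\begin{equation}\label{eq:mindist}
 W_1(\widehat\nu_m,\bar\nu)\lesssim Z+a(m).
\end{equation}
By (W1), $\|(\psi_u(y))_{|u|\le J}\|_J^2\lesssim B_J$ for every $y$. Thus $\widehat\Psi$ is an average of independent vectors of norm $O(\sqrt{B_J})$ in a Euclidean space, and its mean is $\Psi(\bar\nu)$. It follows that $\E Z^2\lesssim B_J/m$, and that changing one observation changes $Z$ by $O(\sqrt{B_J}/m)$. The bounded differences inequality gives $\Prob(Z>\E Z+t\sqrt{B_J/m})\le e^{-ct^2}$ for $t>0$. Hence $\E Z^\kappa\lesssim(B_J/m)^{\kappa/2}\asymp a(m)^\kappa$.
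\end{proof}

\subsection{A stopped test function}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $U=\{u:1\le|u|\le J\}$ and $\varepsilon=\delta m^{-1/2}$. By (W1), $\sum_{u\in U}4^{-|u|}\asymp B_J$. Define
\[
 q_\theta=1+\varepsilon\sum_{u\in U}\theta_u\psi_u,
 \qquad \mu_\theta=q_\theta\,dy.
\]
Then $\int q_\theta=1$ and $\|q_\theta-1\|_\infty\lesssim\varepsilon2^{Jd/2}\lesssim\delta$. If $\tau>0$, (W2) gives $\|q_\theta-1\|_{B^\tau_{r,v}}\lesssim\varepsilon2^{J(\tau+d/2)}\lesssim\delta$. For $\delta_0$ small enough, therefore, $q_\theta\ge1/2$ and $\mu_\theta\in\Qcal$.

Lemma~\ref{lem:compare}, without its last term, gives $W_1(\mu_\theta,\rho)\lesssim\varepsilon\sqrt{B_J}\asymp\delta a(m)$, which is (i). If $\theta$ and $\theta'$ differ in one coordinate, then $H^2(\mu_\theta,\mu_{\theta'})\le\frac12\|q_\theta-q_{\theta'}\|_2^2=2\varepsilon^2$, which is (ii).

To prove (iii), fix a point $y_u\in\supp\psi_u$ for each $u$. For a threshold $\lambda>0$, set $f_0=0$ and define, for $1\le j\le J$,
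\begin{equation}\label{eq:stop}
 f_j=f_{j-1}+4^{-j}\sum_{|u|=j}w_u\theta_u\psi_u,
 \qquad
 w_u=\1\{|\nabla f_{j-1}(y_u)|\le\lambda\}.
\end{equation}
Write $g_j=2^{j(d/2-1)}$, so that $B_J=\sum_{j=0}^Jg_j^2$.

\emph{The Lipschitz bound.} By (W1),
\[
 \|\nabla(f_j-f_{j-1})\|_\infty\lesssim g_j,
 \qquad
 \|D^2f_{j-1}\|_\infty\lesssim\sum_{i=1}^{j-1}2^{id/2}\lesssim2^jg_j.
\]
Fix $y\in\Y$. Among the indices $u$ with $w_u=1$ and $y\in\supp\psi_u$, take one of the highest level, say $j$; if there is none, then $\nabla f_J(y)=0$. We have $\nabla f_J(y)=\nabla f_j(y)$ and $|y-y_u|\lesssim2^{-j}$, so
\[
 |\nabla f_J(y)|\le|\nabla f_{j-1}(y_u)|+Cg_j\le\lambda+C\sqrt{B_J}.
\]

\emph{Few terms are omitted.} The weight $w_u$ depends only on the signs of levels below $|u|$. If $u'\ne u$ and $|u'|\le|u|$, then $w_uw_{u'}\theta_{u'}$ is independent of $\theta_u$. The random variables $w_u\theta_u$ are therefore orthogonal, and for all $j$ and $y$,
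\[
 \E|\nabla f_j(y)|^2\le\sum_{u\in U}16^{-|u|}|\nabla\psi_u(y)|^2\le C_1B_J,
\]
with $C_1$ independent of $\lambda$. Take $\lambda^2=8C_1B_J$. Then $\Lip(f_J)\lesssim\sqrt{B_J}$, and Chebyshev's inequality gives $\Prob(w_u=0)\le1/8$.

\emph{Separation.} By orthonormality,
\[
 \int f_J\,(q_\theta-q_{\theta'})
 =2\varepsilon\sum_{u\in U}4^{-|u|}\,w_u\1\{\theta_u'\ne\theta_u\}.
\]
For each $u$, $\Prob(w_u=1,\ \theta'_u\ne\theta_u)\ge\frac14-\frac18$. The expectation of the integral is thus at least $c\varepsilon B_J$. Dividing by the Lipschitz bound yields $\E\,W_1(\mu_\theta,\mu_{\theta'})\gtrsim\varepsilon\sqrt{B_J}\asymp\delta a(m)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}

Table~\ref{tab:compare} compares the two proofs. The dimension of the response enters ours only through the order of $B_J$, and the loss exponent affects the rate only through the supremum \eqref{eq:Rn}. The formula for $R_n$ also explains the transition at $\kappa=1/\gamma$: a least favorable design moves from the grid of level $j_*$ to the grid of level zero, which is a single atom of mass $1/n$.

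\begin{table}[ht]
\centering
\small
\caption{The steps in the proof of Theorem~\ref{thm:main}.}\label{tab:compare}
\begin{tabular}{@{}p{0.2\textwidth}p{0.44\textwidth}p{0.28\textwidth}@{}}
\toprule
Step & In \cite{PMK} & Here\\
\midrule
Localization & Sample splitting, Chernoff bounds, misclassified cells, binomial transfer & Lemma~\ref{lem:count}\\[1mm]
Local estimation & Cited empirical rates, and a separate estimator for smooth laws with $d>2$ & One estimator, analyzed directly\\[1mm]
Separation in $W_1$ & Potentials, Lipschitz truncation by maximal functions, $L^2$ and $L^4$ square functions & The sum \eqref{eq:stop} and Chebyshev's inequality\\[1mm]
Hard designs & Covariate bumps with attenuation, and a separate two-point argument & One grid for each $j$\\
\bottomrule
\end{tabular}
\end{table}

Propositions~\ref{prop:local} and~\ref{prop:cube} also give the unconditional minimax rate $a(m)^\kappa$, by the testing argument of Section~\ref{sec:cond} applied to $m$ draws from $\mu_\theta$. We have not treated the further theorem of \cite{PMK} on conditional Brenier maps, whose lower bound uses a different family. As in that paper, our estimator requires knowledge of the smoothness parameters, and we make no claim about its computational cost.

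\appendix
\section{Preliminaries}\label{app:prelim}

\paragraph{Wavelets.}
Fix an integer $K>\tau+2$. We use a tensor product Cohen--Daubechies--Vial orthonormal basis $(\psi_u)$ of $L^2(\Y)$, whose elements are of class $C^K$ and whose scaling spaces contain the polynomials of degree at most $K$. Level $|u|=0$ labels the coarsest scaling functions, and levels $1,2,\dots$ label the successive generations of wavelets. Write $f_u=\int f\psi_u$. The first two properties below are standard; see \cite{CDV} and \cite[Chapters~2 and~3]{Cohen}.
\begin{enumerate}[label=(W\arabic*)]
\item The number of indices of level $j$ has order $2^{jd}$, and each point lies in a bounded number of their supports. If $|u|=j$, then $\supp\psi_u$ has diameter $O(2^{-j})$ and $\|D^l\psi_u\|_\infty\lesssim2^{j(d/2+l)}$ for $l=0,1,2$. If $|u|\ge1$, then $\int\psi_u=0$.
\item For $0<\sigma<K$ and $1\le r,v\le\infty$,
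\[
 \|f\|_{B^\sigma_{r,v}(\Y)}\asymp
 \Bigl\|\Bigl(2^{j(\sigma+d/2-d/r)}\|(f_u)_{|u|=j}\|_{\ell^r}\Bigr)_{j\ge0}\Bigr\|_{\ell^v}.
\]
\item If $\Lip(f)\le1$ and $f(0)=0$, then $\sum_u4^{|u|}f_u^2\lesssim1$ and $|f_u|\lesssim2^{-|u|(1+d/2)}$.
\end{enumerate}
Property (W3) is (W2) with $\sigma=1$, because such an $f$ is bounded both in $W^{1,2}=B^1_{2,2}$ and in $B^1_{\infty,\infty}$.

\paragraph{Probability.}
Let $Z$ be a function of $m$ independent variables that changes by at most $b$ when one variable is changed. The bounded differences inequality \cite{McDiarmid} states that $\Prob(Z>\E Z+t)\le\exp\{-2t^2/(mb^2)\}$ for $t>0$. We also use the following facts from \cite[Chapter~2]{Tsybakov}: $\operatorname{TV}\le H$; $H^2(\nu^{\otimes n},\nu'^{\otimes n})\le nH^2(\nu,\nu')$; and every test between two equally likely laws errs with probability at least $(1-\operatorname{TV})/2$.

\section{Higher Wasserstein orders}\label{app:wp}

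\begin{proof}[Proof of Theorem~\ref{thm:wp}]
The proofs of the two bounds in Section~\ref{sec:cond} use only the two propositions, the triangle inequality, and the fact that Wasserstein balls are convex. It suffices to prove the propositions for $W_p$ under Assumption~\ref{ass:wp}. Put $s=\max\{p,2\}$, let primes on exponents denote conjugates, and replace $\|\cdot\|_J$ by
\[
 \|c\|_*^2=\sum_{j=0}^J2^{2j(d/2-d/s-1)}\|(c_u)_{|u|=j}\|_{\ell^s}^2.
\]
An array with entries in $[-1,1]$ has $\|c\|_*\lesssim\sqrt{B_J}$.

\emph{Comparison.} Let $\nu,\nu'\in\Qcal$, and let $D$ be the supremum of $\int f\,d(\nu'-\nu)$ over $f\in C^1(\Y)$ with $\|\nabla f\|_{p'}\le1$. The Hahn--Banach theorem gives a vector field $V$ with $\|V\|_p=D$ and $\int V\cdot\nabla f=\int f\,d(\nu'-\nu)$ for all $f\in C^1(\Y)$. The densities $q_t$ of $(1-t)\nu+t\nu'$ solve $\partial_tq_t+\operatorname{div}V=0$ with no flux through the boundary. The Benamou--Brenier formula \cite[Chapter~5]{Santambrogio} bounds $W_p^p(\nu,\nu')$ by the action of any such solution, so
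\[
 W_p^p(\nu,\nu')\le\int_0^1\!\!\int|V|^pq_t^{1-p}\,dy\,dt\le\underline q^{1-p}D^p.
\]
This comparison is well known; see \cite{NWB,Divol}.

In the definition of $D$ we may take $\int f=0$, and then $f$ is bounded in $W^{1,p'}$ by Poincar\'e's inequality. The embedding $W^{1,t}\subset B^1_{t,\max\{t,2\}}$, valid for $1<t<\infty$ \cite[Sections~2.3.2 and~2.5.6]{Triebel}, passes to the cube by extension. Since $s'=\min\{p',2\}$, it shows that $f$ is bounded in $B^1_{s',2}$ and in $B^1_{p',\infty}$. Put $c_u=\int\psi_u\,d(\nu'-\nu)$. Parseval's identity, (W2), and H\"older's inequality give
\begin{equation}\label{eq:wpcompare}
 W_p(\nu,\nu')\lesssim\|\Psi(\nu)-\Psi(\nu')\|_*
 +\sum_{j>J}2^{j(d/2-d/p-1)}\|(c_u)_{|u|=j}\|_{\ell^p}.
\end{equation}

\emph{The hypercube.} The laws $\mu_\theta$ satisfy the density bounds once $\delta_0$ is small. For the pair $\mu_\theta,\rho$, the sum in \eqref{eq:wpcompare} vanishes and the first term is $O(\varepsilon\sqrt{B_J})$, which gives (i). Part (ii) is unchanged, and (iii) follows from $W_p\ge W_1$.

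\emph{The estimator.} If $d\le2$, we may assume $\tau=0$, since this enlarges $\Qcal$ without changing $a(m)$. In all remaining cases,
\[
 \|(c_u)_{|u|=j}\|_{\ell^p}\lesssim2^{j(d/p-d/2-\tau)}.
\]
For $\tau=0$ this follows from $|c_u|\le\overline q\|\psi_u\|_1\lesssim2^{-jd/2}$, and for $\tau>0$ from (W2) and $r\ge p$. The sum in \eqref{eq:wpcompare} is thus $O(2^{-J(\tau+1)})$. The minimum distance estimator for $\|\cdot\|_*$ therefore satisfies \eqref{eq:mindist} in $W_p$, with $Z=\|\widehat\Psi-\Psi(\bar\nu)\|_*$.

Let $t=\max\{s,\kappa\}$, fix $|u|\le J$, and put $\xi_i=\psi_u(Y_i)-\E\psi_u(Y_i)$. Then $\E\xi_i^2\le\overline q$ and $\E|\xi_i|^t\lesssim2^{Jd(t/2-1)}\lesssim m^{t/2-1}$. Rosenthal's inequality \cite{Rosenthal} gives
\[
 \E\Bigl|\sum_i\xi_i\Bigr|^t\lesssim\Bigl(\sum_i\E\xi_i^2\Bigr)^{t/2}+\sum_i\E|\xi_i|^t\lesssim m^{t/2}.
\]
So every entry of $\widehat\Psi-\Psi(\bar\nu)$ has $L^t$ norm $O(m^{-1/2})$. Since $t\ge s\ge2$, Minkowski's inequality moves the $L^t$ norm inside both sums defining $\|\cdot\|_*$. Hence $(\E Z^t)^{1/t}\lesssim\sqrt{B_J/m}\asymp a(m)$, as required.
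\end{proof}

\end{document}
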